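\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the Mainkar--Schmidt theorem on metric foliations of three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\begin{abstract}
Mainkar and Schmidt showed that, among homogeneous three-spheres, the naturally reductive ones are exactly those on which every metric foliation is homogeneous.

We give a short proof. A density argument transfers metric foliations from a Berger sphere to the round sphere, where a $3\times 3$ determinant produces the required Killing field.
\end{abstract}
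\maketitle

\section{\bf Introduction}

A smooth foliation of a Riemannian manifold is called \textit{metric} if nearby leaves stay, locally, at constant distance from one another. It is called \textit{homogeneous} if it is given locally by the orbits of an isometric action. The second property implies the first, and one would like to know on which spaces the two agree.

On round spheres they agree for leaves of dimension at most three, by work of Gromoll and Grove \cite{GG1,GG2}. Lytchak and Wilking \cite{LW} showed that the only exception in higher dimensions is the Hopf fibration of $S^{15}$. Beyond constant curvature, Gromoll and Tapp \cite{GT} proved homogeneity for Riemannian submersions of $S^2\times\R$ with one-dimensional fibers. The subject of this note is the following result of Mainkar and Schmidt \cite{MS}.

\medskip
\noindent\textbf{Main Theorem.} \textit{Let $g$ be a homogeneous Riemannian metric on $S^3$. Every metric foliation of $(S^3,g)$ is homogeneous if and only if $(S^3,g)$ is naturally reductive.}
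\medskip

Foliations of dimension zero or three are trivially homogeneous, and there are no metric foliations of dimension two (Lemma \ref{codim}). So the Main Theorem amounts to the next two statements.

\begin{thm}\label{main1}
If a homogeneous metric on $S^3$ is not naturally reductive, then it has an inhomogeneous metric foliation of dimension one.
\end{thm}

\begin{thm}\label{main2}
If a homogeneous metric on $S^3$ is naturally reductive, then each of its one-dimensional metric foliations is spanned by a global, nowhere zero Killing field.
\end{thm}

The proof in \cite{MS}, the only earlier one we know, quotes the round case of Theorem \ref{main2} from Gromoll and Grove. For Berger spheres, it computes the geodesics in a coset model and uses their recurrence to prove invariance under the Hopf flow. It then derives ten identities in a moving frame to show that the mean curvature form is closed.

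We keep from \cite{MS} the idea that recurrence forces Hopf invariance, as well as the example in Theorem \ref{main1}. The main simplification is that Hopf invariance makes the foliation metric for the \textit{round} metric too. The round case is then proved by linear algebra. No Christoffel symbols, explicit Berger geodesics or mean curvature forms are needed. Apart from textbook material, we quote only the two classification facts in Section \ref{spheres}, also quoted in \cite{MS}, which say what the metrics in question are.

Section 2 collects background, and Section 3 describes the geodesic flow of a Berger sphere. Sections 4 and 5 prove Theorems \ref{main1} and \ref{main2}, respectively.

\section{\bf Preliminaries}

\subsection{The geodesic flow}
Let $(M,g)$ be a closed Riemannian manifold. For a vector field $X$, define functions on $T^*M$ by
$$p_X(\alpha)=\alpha(X),\qquad H(\alpha)=\tfrac12|\alpha|_g^2 .$$
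The Hamiltonian flow of $p_X$ is the cotangent lift of the flow of $X$. The Hamiltonian flow of $H$ is the geodesic flow, once $g$ is used to identify $T^*M$ with $TM$. The Poisson bracket $\{u,v\}$ is the derivative of $v$ along the flow of $u$. Thus $\{p_X,p_Y\}=p_{[X,Y]}$, and $\{H,f\}=p_{\grad f}$ for a function $f$ on $M$. By the Leibniz rule,
\begin{equation}\label{leibniz}
\{H,p_{fX}\}=f\,\{H,p_X\}+p_X\,p_{\grad f}.
\end{equation}

A vector field $X$, possibly defined only on an open set, is Killing exactly when its lifted flow preserves $H$, that is, when $\{H,p_X\}=0$. In particular, (\ref{leibniz}) shows that if $X$ is a nowhere zero Killing field, then $fX$ is Killing only when $f$ is locally constant.

\subsection{Riemannian homogeneous three-spheres}\label{spheres}
View $S^3\subset\R^4$ as the group of unit quaternions. Its round metric $g_0$, with Hamiltonian $H_0$, is bi-invariant, so left-invariant vector fields are $g_0$-Killing. The Lie bracket of such fields is twice the cross product on $\R^3$.

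Every homogeneous metric on $S^3$ is isometric to a left-invariant one \cite{Se}. By the spectral theorem, a left-invariant metric has Hamiltonian
\begin{equation}\label{normal}
H=\tfrac12\big(a\,p_{X_1}^2+b\,p_{X_2}^2+c\,p_{X_3}^2\big),\qquad 0<a\le b\le c,
\end{equation}
for some $g_0$-orthonormal left-invariant frame $X_1,X_2,X_3$. This metric is naturally reductive if and only if $a=b$ or $b=c$ \cite{TV}. Rescaling the metric affects none of the properties under study, so we assume $b=1$.

\subsection{Metric foliations}
We use the standard characterization: a foliation $\F$ is metric if and only if each geodesic that is perpendicular to $\F$ at one point is perpendicular to $\F$ at all of its points \cite{Re,GW}.

\begin{lem}\label{codim}
No Riemannian metric on $S^3$ has a metric foliation of dimension two.
\end{lem}

\begin{proof}
As $S^3$ is simply connected, such a foliation has a global unit normal field $\nu$. The integral curves of $\nu$ are geodesics, so $\eta=g(\nu,\cdot)$ satisfies
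$$d\eta(\nu,Y)=g(\nabla_\nu\nu,Y)-g(\nabla_Y\nu,\nu)=0$$
for all $Y$. Also $d\eta$ vanishes on pairs of vectors tangent to a leaf, because $\eta$ restricts to zero there. Hence $\eta$ is closed, and $\eta=df$ for some function $f$. At a maximum of $f$ this contradicts $|\eta|=1$.
\end{proof}

Now let $\F$ be a one-dimensional foliation of $S^3$. By simple connectivity it is spanned by a nowhere zero vector field $V$. Its \textit{conormal bundle} is the closed hypersurface
$$N=\{p_V=0\}\subset T^*S^3 .$$
This does not depend on a metric, and every metric $g$ identifies it with the $g$-orthogonal complement of $T\F$. Since $0$ is a regular value of $p_V$, the characterization above reads
\begin{equation}\label{criterion}
\F \text{ is metric}\iff \text{the flow of $H$ preserves } N\iff \{H,p_V\}=0 \text{ on } N.
\end{equation}
This Hamiltonian criterion is well known; see for instance \cite{NS}. Finally, $\F$ is homogeneous exactly when it is spanned near each point by a nowhere zero Killing field.

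\section{\bf Berger spheres}\label{berger}

If $a=1$ or $c=1$ in (\ref{normal}), then
\begin{equation}\label{bergerH}
H=H_0+\tfrac{\lambda}{2}\,p_\xi^2 ,
\end{equation}
where $\lambda>-1$ and $\xi$ is a left-invariant field of $g_0$-length one. The metric is round if $\lambda=0$ and is a \textit{Berger metric} otherwise.

The flow of $\xi$ is the \textit{Hopf flow} $\phi_s(x)=xe^{su}$, where $u=\xi(1)$ is a unit imaginary quaternion. It is $2\pi$-periodic and preserves $g_0$. We also write $\phi_s$ for its cotangent lift. Let $\Phi_t$ and $\Psi_t$ be the flows of $H_0$ and $H$. The following factorization is standard; compare \cite{CMV}.

\begin{prop}\label{flow}
For all $\alpha\in T^*S^3$ and $t\in\R$,
$$\Psi_t(\alpha)=\phi_{\lambda t\alpha(\xi)}\big(\Phi_t(\alpha)\big).$$
\end{prop}

\begin{proof}
Since $\{H_0,p_\xi\}=0$, the flows of the two summands in (\ref{bergerH}) commute, and both preserve $p_\xi$. So $\Psi_t$ is their composition. The flow of the second summand is $\alpha\mapsto\phi_{\lambda t\alpha(\xi)}(\alpha)$.
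\end{proof}

\section{\bf Proof of Theorem \ref{main1}}

Here $a<1<c$ in (\ref{normal}). Consider the linearly independent left-invariant fields
$$V=\sqrt{c-1}\,X_3+\sqrt{1-a}\,X_1,\qquad W=\sqrt{c-1}\,X_3-\sqrt{1-a}\,X_1,$$
and put $Z=\frac12[V,W]\neq0$. Then $H=H_0+\frac12\,p_Vp_W$. As $\{H_0,p_V\}=0$, we get
$$\{H,p_V\}=-p_V\,p_Z .$$
By (\ref{criterion}), the foliation spanned by $V$ is metric.

If it were homogeneous, then $fV$ would be Killing on some nonempty open set, for a nowhere zero function $f$. By (\ref{leibniz}),
$$0=\{H,p_{fV}\}=p_V\,(p_{\grad f}-f\,p_Z),$$
so $Z=\grad\log|f|$ on that set. The left-invariant form $\zeta=g(Z,\cdot)$ is then closed there, which gives $\zeta([X,Y])=-d\zeta(X,Y)=0$ for all left-invariant $X$ and $Y$. These brackets span the Lie algebra, so $Z=0$, a contradiction. \qed

\begin{rem}
This is the foliation found in \cite{MS}. In mechanical terms, $p_V=0$ is one of the two invariant planes containing the separatrices of Euler's rigid body.
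\end{rem}

\section{\bf Proof of Theorem \ref{main2}}

Let $g$ have the Hamiltonian (\ref{bergerH}). Let $\F$ be a one-dimensional metric foliation of $(S^3,g)$, with spanning field $V$ and conormal bundle $N$. We first pass to the round metric, then find a round Killing field, and finally check that it is Killing for $g$.

\begin{prop}\label{reduce}
If $\lambda\neq0$, then $\F$ is invariant under the Hopf flow and is metric for $g_0$.
\end{prop}

\begin{proof}
We show that $N$ is invariant under $\phi_s$, one Hopf orbit at a time. If $\xi$ is tangent to $\F$ along the whole orbit, then over this orbit $N$ is the annihilator of $\xi$, which $\phi_s$ preserves.

Otherwise, choose a point $x$ of the orbit where $\xi$ is not tangent to $\F$. Then $\alpha\mapsto\lambda\alpha(\xi)$ is a nonzero linear function on the plane $N_x$. So it is irrational at all but countably many points $\alpha$ of the $g_0$-unit circle of $N_x$. Fix such an $\alpha$. Great circles have length $2\pi$, so $\Phi_{2\pi}(\alpha)=\alpha$. By Proposition \ref{flow} and (\ref{criterion}),
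$$\phi_{2\pi n\lambda\alpha(\xi)}(\alpha)=\Psi_{2\pi n}(\alpha)\in N\qquad\text{for all } n\in\mathbb{Z}.$$
The numbers $2\pi n\lambda\alpha(\xi)$ are dense modulo $2\pi$ and $N$ is closed, so $\phi_s(\alpha)\in N$ for all $s$. These covectors $\alpha$ span $N_x$, and $\phi_s$ is a linear isomorphism on fibers. Hence $\phi_s(N_x)=N_{\phi_s(x)}$ for all $s$, which is invariance over the orbit.

Thus the Hopf flow preserves $N$, and therefore $\F$. For every $\alpha\in N$ we now have $\Phi_t(\alpha)=\phi_{-\lambda t\alpha(\xi)}(\Psi_t(\alpha))\in N$. By (\ref{criterion}), $\F$ is metric for $g_0$.
\end{proof}

The next result is due to Gromoll and Grove \cite{GG1}. The proof below adapts the classical fact that a null polarity of projective space comes from an alternating form (see \cite{Ba}), but it does not rely on that fact.

\begin{prop}\label{round}
If $\F$ is metric for $g_0$, then it is spanned by a nowhere zero field $x\mapsto Ax$, where $A$ is a skew-symmetric $4\times4$ matrix.
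\end{prop}

\begin{proof}
For $x,y\in S^3$ put $B(x,y)=\langle V(x),y\rangle$, using the inner product of $\R^4$. Then $B(x,\pm x)=0$. Moreover,
\begin{equation}\label{sym}
B(x,y)=0\iff B(y,x)=0 .
\end{equation}
This is clear for $y=\pm x$. For $y\ne\pm x$, the two sides say that the great circle through $x$ and $y$ is perpendicular to $\F$ at $x$ and at $y$, respectively. These conditions are equivalent because $\F$ is metric.

Given $x,y,z\in S^3$, choose $w\in S^3$ orthogonal to $V(x)$, $V(y)$ and $V(z)$. By (\ref{sym}), the three-dimensional space $P=V(w)^\perp$ contains $x,y,z$, as well as $w$. The linear map
$$L:P\to\R^3,\qquad L(v)=\big(\langle V(x),v\rangle,\langle V(y),v\rangle,\langle V(z),v\rangle\big),$$
kills $w$, so it has rank at most two. The matrix with columns $L(x),L(y),L(z)$ is therefore singular. Its diagonal is zero, and expanding its determinant gives
\begin{equation}\label{det}
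B(x,y)B(y,z)B(z,x)+B(y,x)B(z,y)B(x,z)=0 .
\end{equation}

Fix $z$, and let $U=\{x\in S^3: B(z,x)\neq0\}$, the complement of a great two-sphere. By (\ref{sym}), the field
$$K(x)=\frac{B(z,x)}{B(x,z)}\,V(x)$$
is defined and nonzero on $U$. Dividing (\ref{det}) by $B(x,z)B(y,z)$ yields
\begin{equation}\label{skew}
\langle K(x),y\rangle=-\langle x,K(y)\rangle\qquad\text{for all } x,y\in U.
\end{equation}
Letting $y$ run through a basis of $\R^4$ contained in $U$, we see that $K$ is the restriction of a linear map $A$. By (\ref{skew}), $A$ is skew-symmetric. Since $U$ is dense, $Ax$ is a multiple of $V(x)$ for every $x\in S^3$.

Finally, suppose that $Ax=0$ for some $x\in S^3$. For all $y\in U$ we then have $\langle K(y),x\rangle=-\langle y,Ax\rangle=0$, so $B(y,x)=0$, and so $B(x,y)=0$. As $U$ spans $\R^4$, this forces $V(x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
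By Propositions \ref{reduce} and \ref{round}, $\F$ is spanned by a nowhere zero $g_0$-Killing field $K$. If $\lambda=0$, we are done.

If $\lambda\ne0$, then $\phi_s$ preserves both $g_0$ and $\F$, so $(\phi_s)_*K$ is another $g_0$-Killing field spanning $\F$. By the observation following (\ref{leibniz}), it equals $k(s)K$ for a number $k(s)$. The two fields have the same maximal $g_0$-length, so $|k(s)|=1$, and $k(s)=1$ by continuity. Hence $[\xi,K]=0$, and
$$\{H,p_K\}=\{H_0,p_K\}+\lambda\,p_\xi\,p_{[\xi,K]}=0 .$$
Thus $K$ is a Killing field of $g$.
\end{proof}

\begin{thebibliography}{CMV}

\bibitem[Ba]{Ba} R. Baer, \textit{Linear Algebra and Projective Geometry}, Academic Press, New York, 1952.

\bibitem[CMV]{CMV} D.-C. Chang, I. Markina and A. Vasil'ev, \textit{Hopf fibration: geodesics and distances}, arXiv:1009.4789.

\bibitem[GG1]{GG1} D. Gromoll and K. Grove, \textit{One-dimensional metric foliations in constant curvature spaces}, in Differential Geometry and Complex Analysis, Springer, Berlin, 1985, 165--168.

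\bibitem[GG2]{GG2} D. Gromoll and K. Grove, \textit{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988), 143--156.

\bibitem[GT]{GT} D. Gromoll and K. Tapp, \textit{Nonnegatively curved metrics on $S^2\times\R^2$}, arXiv:math/0210159.

\bibitem[GW]{GW} D. Gromoll and G. Walschap, \textit{Metric Foliations and Curvature}, Progress in Mathematics 268, Birkh\"auser, Basel, 2009.

\bibitem[LW]{LW} A. Lytchak and B. Wilking, \textit{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016), 1257--1274.

\bibitem[MS]{MS} M. Mainkar and B. Schmidt, \textit{Metric foliations of homogeneous three-spheres}, arXiv:1803.08900.

\bibitem[NS]{NS} H. Nahari and T. Strobl, \textit{Singular Riemannian foliations and $\mathcal{I}$-Poisson manifolds}, arXiv:2210.17306.

\bibitem[Re]{Re} B. L. Reinhart, \textit{Foliated manifolds with bundle-like metrics}, Ann. of Math. (2) \textbf{69} (1959), 119--132.

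\bibitem[Se]{Se} K. Sekigawa, \textit{On some $3$-dimensional curvature homogeneous spaces}, Tensor (N.S.) \textbf{31} (1977), 87--97.

\bibitem[TV]{TV} F. Tricerri and L. Vanhecke, \textit{Homogeneous Structures on Riemannian Manifolds}, London Math. Soc. Lecture Note Series 83, Cambridge Univ. Press, Cambridge, 1983.

\end{thebibliography}

\end{document}
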